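# The efficiency bound for the last time an estimator is more than ε from its target

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_\varepsilon$ be the last $n$ at which an estimator sequence is at least $\varepsilon$ from the true parameter. Hjort and Fenstad found the limit law of $\varepsilon^2N_\varepsilon$ for asymptotically linear estimators, and concluded that maximum likelihood is optimal. We determine what arbitrary estimator sequences can achieve. In smooth parametric models, for any norm and a wide class of loss functions, the sharp asymptotic bound is the value of a Gaussian problem about causal filters. Every sequence obeys this bound at almost every parameter value, and a single sequence, not depending on $\varepsilon$, can be brought arbitrarily close to it at all parameter values. Maximum likelihood never reaches the bound, and neither does any other efficient estimator. For a scalar parameter, its expected $N_\varepsilon$ is more than a third larger than that of a simple regular estimator which is revised only reluctantly. The corresponding optimality claims for the empirical distribution function and for the distribution of the number of $\varepsilon$-misses also fail.

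**Key words:** *asymptotic efficiency; causal filter; Glivenko–Cantelli; hysteresis; local asymptotic minimax; maximum likelihood; the last $n$*

## 1. Introduction and summary

Let $X_1,X_2,\ldots$ be i.i.d. from $P_\theta$, and let $T_n$ estimate $\theta$ from the first $n$ observations. The amount of data needed before the sequence $T=(T_n)$ is and remains accurate is
$$N_\varepsilon(T)=\sup\{n\ge1:\|T_n-\theta\|\ge\varepsilon\},$$
with $\sup\emptyset=0$. Three questions can be asked about this variable for small $\varepsilon$. (i) How large is it for the usual estimators? (ii) How small can it be made, if every estimator sequence is allowed? (iii) Does maximum likelihood make it smallest?

Hjort and Fenstad (1992), henceforth HF, settled (i). If $\hat\theta_n$ is asymptotically linear with limiting covariance matrix $\Sigma$, and $B$ is Brownian motion with that covariance, then
$$\varepsilon^2N_\varepsilon(\hat\theta)\to_d M^2,\qquad M=\max_{0\le s\le1}\|B(s)\|.\tag{1.1}$$
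For a scalar parameter with limiting variance $\sigma^2$, this limit has mean $1.832\,\sigma^2$ and upper 5% point $2.241^2\sigma^2$. Since maximum likelihood has the smallest $\Sigma$, they answered yes to (iii), which would dispose of (ii) as well. They drew the same conclusion for the number of $\varepsilon$-misses and, excluding only superefficiency, for the empirical distribution function.

Their comparison is valid among asymptotically linear estimators. Outside that class one would like to appeal to the convolution theorem, by which the error of a regular estimator is the efficient error plus independent noise. But the noise added at time $n$ need only be independent of the efficient error *at time $n$*. It may depend on earlier errors, and it can be used to trim the peaks of the error path. We shall see that the answer to (iii) is always no, and we solve (ii).

Section 2 defines a constant $\kappa$ and states the main theorem: $\kappa$ is the sharp bound over all estimator sequences. The lower bound is proved in Section 3 and its sharpness in Section 4. Section 5 shows that efficient estimators miss the bound in every dimension, for every norm and every loss in our class. The empirical distribution function is improved upon in the same way. Thus an estimator cannot both be best at each large sample size and settle down soonest. Section 6 shows that the difference is substantial: a one-line recursion reduces the constant $1.832$ to below $1.371$, and with another tuning constant it reduces $2.241$ to below $2.10$. Section 7 treats the number of misses, and Section 8 has some complements.

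Earlier work on $N_\varepsilon$ concerns question (i). Bahadur (1967) raised it, and Robbins, Siegmund and Wendel (1968), Kao (1978) and Stute (1983) dealt with averages and $M$-estimators. Grønneberg and Hjort (2012) extended (1.1) to Hadamard differentiable functionals. The classical bounds of Le Cam and Hájek, for which see van der Vaart (1998, Ch. 8), refer to one sample size at a time. Duchi and Haque (2024) give lower bounds for whole sequences, but on the iterated logarithm scale and up to constant factors. Closest to our method is the representation theorem of Hirano and Porter (2023, Corollary 2) for decisions taken at finitely many nested sample sizes. Step 1 of Section 3 is a version of it. The remaining steps, which turn an arbitrary sequence into a stationary filter, borrow the averaging idea of the Hunt–Stein theorem and the passage from block codes to sliding-block codes in information theory (Gray, Neuhoff and Ornstein, 1975).

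## 2. The efficiency bound

Let $\Theta\subset\mathbb R^p$ be open, and let $\|\cdot\|$ be any norm. A *loss* is a continuous nondecreasing function $\ell$ on $[0,\infty)$, not identically zero, with $\ell(0)=0$ and, for some $C$,
$$1+\ell(cy)\le c^C\{1+\ell(y)\}\quad\text{for all }c\ge1,\ y\ge0.\tag{2.1}$$
We put $\ell(\infty)=\lim_{y\to\infty}\ell(y)$. All powers $y^a$ with $a>0$ are losses, and so are the piecewise linear approximations to indicators $I\{y\ge y_0\}$. The risk of a sequence $T$ is
$$R_T(\theta,\varepsilon)=E_\theta\,\ell(\varepsilon^2N_\varepsilon(T)).$$
As in HF, the sequence does not depend on $\varepsilon$. We use two conditions.

**(A)** The model is differentiable in quadratic mean at each $\theta$, with score function $U_\theta$ and nonsingular information matrix $\Sigma(\theta)^{-1}$.

**(B)** $\Sigma(\theta)$ is continuous, and there is a sequence $\hat\theta$ such that, under each $\theta$,
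$$\hat\theta_n-\theta=\frac1n\sum_{i=1}^n\Sigma(\theta)U_\theta(X_i)+\rho_n,\qquad \sqrt m\sup_{n\ge m}\|\rho_n\|\to_p0,\tag{2.2}$$
and $\ell(\varepsilon^2N_\varepsilon(\hat\theta))$ is uniformly integrable for small $\varepsilon$.

Here (2.2) is the condition under which HF prove (1.1), and their Section 3B discusses it for maximum likelihood. It implies that $\hat\theta_n$ is strongly consistent, that $\sqrt m\sup_{n\ge m}\|\hat\theta_n-\theta\|$ is bounded in probability, and that
$$\sqrt m(\hat\theta_{[mt]}-\theta)\to_d G(t)=B(1/t)\tag{2.3}$$
as processes on compact subintervals of $(0,\infty)$. Uniform integrability is automatic for bounded $\ell$. For $\ell(y)=y$ it follows from HF's Section 6 for smooth functions of averages with more than two moments.

We now describe the Gaussian problem. For $q\in(1,2]$ and $k\in\mathbb Z$, put
$$Z_k=q^{k/2}G(q^k),\qquad \xi_k=q^{k/2}\{G(q^{k-1})-G(q^k)\}.$$
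The $\xi_k$ are i.i.d. $N(0,(q-1)\Sigma)$, and $Z_k=\sum_{j\ge1}q^{-j/2}\xi_{k+j}$. Think of $Z_k$ as the standardised error of $\hat\theta$ at time $q^k$, and of $\xi_k,\xi_{k-1},\ldots$ as its observed past movements.

A *filter* is a pair $(q,f)$, where $f:(\mathbb R^p)^{w+1}\to\mathbb R^p$ is bounded and continuous and $w$ is finite. Define
$$S(q,f)=\sup_{k\ge0}q^{-k/2}\|Z_k+f(\xi_k,\ldots,\xi_{k-w})\|,\qquad 
\kappa_\ell(\Sigma)=\inf_{(q,f)}E\,\ell\big(qS(q,f)^2\big).\tag{2.4}$$

Each filter gives an estimator sequence. With $n_k=\lceil q^k\rceil$ and $\hat\xi_k=q^{k/2}(\hat\theta_{n_{k-1}}-\hat\theta_{n_k})$, it is
$$T_n^{q,f}=\hat\theta_{n_k}+q^{-k/2}f(\hat\xi_k,\ldots,\hat\xi_{k-w})\quad\text{for }q^k\le n<q^{k+1}.\tag{2.5}$$

**Theorem.** *Assume (A), and let $T$ be any estimator sequence.*

*(a) For every $\theta$,*
$$\sup_{h\in\mathbb R^p}\limsup_{\varepsilon\to0}R_T(\theta+\varepsilon h,\varepsilon)\ge\kappa_\ell(\Sigma(\theta)).$$

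*(b) For Lebesgue almost every $\theta$,*
$$\limsup_{\varepsilon\to0}R_T(\theta,\varepsilon)\ge\kappa_\ell(\Sigma(\theta)).$$

*(c) If (B) also holds, then for each $\eta>0$ there is a nonrandomised sequence $T^*$ with*
$$\limsup_{\varepsilon\to0}R_{T^*}(\theta,\varepsilon)\le\kappa_\ell(\Sigma(\theta))+\eta\quad\text{for every }\theta.$$

In (a) and (b), $T$ need not be regular or consistent, nor have any limit distribution.

## 3. No sequence does better

Both lower bounds come from one local statement.

**Lemma.** *Assume (A), and fix $\theta$ and $r<\infty$. Suppose that along some sequence of integers $m\to\infty$, for almost every $h$,*
$$\limsup_m R_T\big(\theta+h/\sqrt m,\sqrt{c/m}\,\big)\le r\quad\text{for all rational }c\in(0,1].\tag{3.1}$$
*Then $\kappa_\ell(\Sigma(\theta))\le r$.*

**Proof.** Write $\Sigma=\Sigma(\theta)$. Fix a rational $q\in(1,2]$ and $\eta>0$. We shall construct a filter from $T$.

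*Step 1: passing to the Gaussian limit.* For $k\ge0$ let $m_k=\lceil mq^k\rceil$ and
$$Y_{m,k}=\sqrt m(T_{m_k}-\theta),\qquad H_{m,k}=q^{-k}m^{-1/2}\sum_{i\le m_k}\Sigma U_\theta(X_i).$$
Regard $Y_{m,k}$ as a point of the compact space $\mathbb R^p\cup\{\infty\}$, with $\|\infty\|=\infty$. Along a subsequence, $(Y_{m,k},H_{m,k})_{k\ge0}$ converges in law under $\theta$ to some $(Y_k,H_k)_{k\ge0}$, and $(H_k)$ is distributed as $(G(q^k))$.

For each $k$, the variables $(Y_i,H_i)_{i\le k}$ are independent of the increments $q^jH_j-q^kH_k$, $j>k$, since this is so before the limit. Hence the conditional law of $Y_k$, given $Y_0,\ldots,Y_{k-1}$ and all the $H_j$, does not involve $H_j$ for $j>k$. Generating the $Y_k$ one after another, we may take
$$Y_k=d_k(H_0,\ldots,H_k,\omega),$$
with $d_k$ measurable and $\omega$ a sequence of uniform variables independent of $(H_k)$.

By local asymptotic normality, the log likelihood ratio of $\theta+h/\sqrt m$ to $\theta$ for the first $m_K$ observations is
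$$q^K\big(h'\Sigma^{-1}H_{m,K}-\tfrac12h'\Sigma^{-1}h\big)+o_p(1).$$
The limiting change of measure shifts each of $H_0,\ldots,H_K$ by $h$ and leaves $\omega$ alone. By Le Cam's third lemma (van der Vaart, 1998, Theorems 6.6 and 7.2), under $\theta+h/\sqrt m$ any finite number of the errors $Y_{m,k}-h$ converge jointly in law to
$$d_k(h+G(1),\ldots,h+G(q^k),\omega)-h=q^{-k/2}(Z_k+V_k).$$
This equation defines $V_k$. Since $G(q^i)=G(1)-\sum_{j=1}^iq^{-j/2}\xi_j$, we have
$$V_k=v_k(h+G(1),\omega;\,\xi_1,\ldots,\xi_k),\tag{3.2}$$
for measurable functions $v_k$ that do not depend on $h$.

For $j\ge0$ put
$$\tau_j=\sup\{q^{k-j}:\ \|Z_k+V_k\|>q^{(k-j)/2}\}.\tag{3.3}$$
Take $\varepsilon^2=q^{-j}/m$. If $\|Y_{m,k}-h\|>q^{-j/2}$, then $\varepsilon^2N_\varepsilon\ge q^{k-j}$. The largest such $q^{k-j}$ with $k\le K$ is a lower semicontinuous function of $Y_{m,0},\ldots,Y_{m,K}$. The portmanteau theorem and (3.1), followed by $K\to\infty$, therefore give
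$$E\ell(\tau_j)\le r\quad\text{for all }j\ge0\text{ and almost every }h.$$

*Step 2: truncation.* Replace $V_k$ by $0$ whenever $\|V_k\|>A$. This adds an index $k$ to the set in (3.3) only if $\|V_k\|>A$ and $\|Z_k+V_k\|\le q^{(k-j)/2}<\|Z_k\|$, and then $\|Z_k\|>A/2$. By stationarity of $(Z_k)$, the increase in $E\ell(\tau_j)$ is at most
$$\ell(q^{-L})+\sum_{i\ge-L}\ell(q^i)\Pr\{\|Z_0\|>\max(q^{i/2},A/2)\},$$
for any $L$. Since $\ell$ grows at most polynomially, this can be made less than $\eta$ by taking $L$ and then $A$ large. From now on the $v_k$ are bounded by $A$, and $E\ell(\tau_j)\le r+\eta$.

Let $\tau_j^L$ be (3.3) restricted to $|k-j|\le L$. For *any* sequence $(V_k)$ bounded by $A$,
$$0\le E\ell(\tau_j)-E\ell(\tau_j^L)\le\ell(q^{-L})+\sum_{i>L}\ell(q^i)\Pr\{\|Z_0\|>q^{i/2}-A\}.\tag{3.4}$$
Fix a new $L$ for which the right side is at most $\eta$. Note that $\ell(\tau_j^L)\le\ell(q^L)$.

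*Step 3: removing the location.* Let $h$ be uniform on a cube, independent of $(G,\omega)$. As the cube grows, the total variation distance between the laws of $(h+G(1),G,\omega)$ and $(h,G,\omega)$ tends to zero. For a large cube we may thus replace $h+G(1)$ by $h$ in (3.2), and still have $E\ell(\tau_j^L)\le r+2\eta$ for all $j$.

Choose $\alpha\in(0,1)$ with $2L\alpha\,\ell(q^L)\le\eta$. The pair $(h,\omega)$ now acts only as independent randomisation, so it can be fixed at a value for which
$$\sum_{j\ge0}\alpha(1-\alpha)^jE\ell(\tau_j^L)\le r+2\eta.\tag{3.5}$$
We are left with nonrandom rules $V_k=v_k(\xi_1,\ldots,\xi_k)$.

*Step 4: removing the time origin.* Mark each integer with probability $\alpha$, independently of each other and of the $\xi$'s. Let $k-a_k$ be the last mark at or before $k$. Restart the rule at each mark, by setting, for $k\in\mathbb Z$,
$$V_k^*=v_{a_k}(\xi_{k-a_k+1},\ldots,\xi_k)\ \text{ if }a_k\le K,\qquad V_k^*=0\ \text{ otherwise}.$$
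Let $\tau^*$ and $\tau^{*L}$ be $\tau_0$ and $\tau_0^L$ computed from this two-sided sequence.

Condition on the marks. If there is none in $(-L,L]$, and $a_0=j\le K-L$, then $\tau^{*L}$ has the law of $\tau_j^L$. Since $\Pr\{a_0=j\}=\alpha(1-\alpha)^j$, (3.5) gives, for $K$ large,
$$E\ell(\tau^{*L})\le r+2\eta+\ell(q^L)\{2L\alpha+(1-\alpha)^{K-L}\}\le r+4\eta.$$

Next we read the marks off the data. Mark $k$ when $\lambda$ times the first coordinate of $\xi_k$ has fractional part less than $\alpha$. The Riemann–Lebesgue lemma says that $\int g(x)\chi(\lambda x)\,dx\to\bar\chi\int g$ as $\lambda\to\infty$, if $g$ is integrable and $\chi$ is bounded and periodic in each coordinate, with mean $\bar\chi$. The bounded variable $\ell(\tau^{*L})$ involves finitely many marks. Applying the lemma to each pattern of marks shows that its expectation tends to the value for independent marks. So for large $\lambda$ it is at most $r+5\eta$, and (3.4) gives $E\ell(\tau^*)\le r+6\eta$.

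*Step 5: the filter.* Now $V_k^*=f(\xi_k,\ldots,\xi_{k-K})$ for a bounded measurable $f$. By stationarity,
$$\Pr\{S(q,f)^2>q^i\}=\Pr\{\tau^*\ge q^i\}\quad\text{for all }i\in\mathbb Z.$$
Hence $S(q,f)^2$ is stochastically at most $q\tau^*$, and (2.1) gives
$$1+E\ell(qS(q,f)^2)\le q^{2C}(1+r+6\eta).$$
Choose uniformly bounded continuous $f_i$ converging to $f$ almost everywhere. Then $S(q,f_i)\to S(q,f)$ almost surely, and the expected losses converge by domination. So $1+\kappa_\ell(\Sigma)\le q^{2C}(1+r+6\eta)$. Let $\eta\downarrow0$ and $q\downarrow1$. ∎

**Proof of (a).** If the left side of (a) is a finite number $r$, then (3.1) holds for all $h$. ∎

**Proof of (b).** By (A), $P_\theta$ is continuous in total variation, so $R_T(\cdot,\varepsilon)$ is measurable. For rational $r$ and integer $i$, let $D_{r,i}$ be the measurable set of $\theta$ such that $R_T(\theta,\varepsilon)\le r$ whenever $\varepsilon^2$ is rational and at most $1/i$.

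Let $\theta\in D_{r,i}$ be a Lebesgue density point of this set. Then $I\{\theta+h/\sqrt m\in D_{r,i}\}\to1$ locally in $L^1(dh)$, and hence for almost every $h$ along a subsequence. The Lemma gives $\kappa_\ell(\Sigma(\theta))\le r$.

Any $\theta$ violating (b) lies in some $D_{r,i}$ with $r<\kappa_\ell(\Sigma(\theta))$, and so is not a density point of it. Such $\theta$ lie in a countable union of null sets. ∎

## 4. Reaching the bound

We first treat a fixed filter, and then let the data choose the filter.

**Lemma.** *Under (2.2), for every filter, every $y>0$, and every event $D$ determined by $X_1,X_2,\ldots$,*
$$\limsup_{\varepsilon\to0}\Pr\big(D\cap\{\varepsilon^2N_\varepsilon(T^{q,f})\ge y\}\big)\le\Pr(D)\Pr\{qS(q,f)^2\ge y\}.\tag{4.1}$$

**Proof.** Put
$$S_j=\sup_{k\ge0}q^{-k/2}\big\|q^{(j+k)/2}(\hat\theta_{n_{j+k}}-\theta)+f(\hat\xi_{j+k},\ldots,\hat\xi_{j+k-w})\big\|.$$
By (2.3), the terms with $k\le L$ converge jointly, as $j\to\infty$, to those of (2.4). The supremum of the others is $q^{-L/2}O_p(1)$, uniformly in $L$. Hence $S_j\to_dS(q,f)$.

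Deleting finitely many terms from the sum in (2.2) does not affect this limit. So $S_j$ is asymptotically independent of any event determined by finitely many observations, and by approximation of any $D$. Finally, if $q^j\le y/\varepsilon^2<q^{j+1}$, then $\varepsilon^2N_\varepsilon\ge y$ implies $qS_j^2\ge y$. ∎

**Proof of (c).** Write $\kappa(\theta)=\kappa_\ell(\Sigma(\theta))$. If $\Sigma_2=J\Sigma_1J'$, conjugating a filter by $J$ multiplies $S$ by at most the operator norm of $J$. Taking $J=\Sigma_2^{1/2}\Sigma_1^{-1/2}$ and using (2.1) shows that $\kappa$ is continuous. For a fixed filter, $E\ell(qS(q,f)^2)$ is also continuous in $\theta$, by dominated convergence.

Thus the set of $\theta$ at which a given filter has expected loss less than $\kappa(\theta)+\eta$ is open. These sets cover $\Theta$. Choose a countable subcover $O_0,O_1,\ldots$, with filters $(q_a,f_a)$.

Let $\nu(i)$ be the number of times 2 divides $i$, so that each value of $\nu$ recurs with bounded gaps. Call $i\ge1$ *eligible at time $n$* if
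$$\sup\|f_{\nu(i)}\|^2\le i\quad\text{and}\quad\hat\theta_k\in O_{\nu(i)}\text{ whenever }i\le k\le n.$$
All large odd $i>n$ are eligible. Let $i_n$ be the smallest eligible index, which is nondecreasing in $n$. Let $T_n^*$ be (2.5) with filter number $\nu(i_n)$.

Fix $\theta$. Some $O_a$ contains a ball of small radius $\delta$ around $\theta$. Any $i>N_\delta(\hat\theta)$ with $\nu(i)=a$ and $i\ge\sup\|f_a\|^2$ is eligible at all times. So $i_n$ is eventually equal to a finite $I\le N_\delta(\hat\theta)+c$, where $c$ is a constant depending on $\theta$.

If $\Pr\{I=i\}>0$, strong consistency puts $\theta$ in the closure of $O_{\nu(i)}$. That filter therefore has expected loss at most $\kappa(\theta)+\eta$. On $\{I=i\}$ the sequence $T^*$ eventually agrees with the one from this filter, so (4.1) gives
$$\limsup_{\varepsilon\to0}\Pr\{\varepsilon^2N_\varepsilon(T^*)\ge y\}\le\sum_i\Pr\{I=i\}\Pr\{q_{\nu(i)}S(q_{\nu(i)},f_{\nu(i)})^2\ge y\}.\tag{4.2}$$

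Each $T_n^*$ is within $(2I/n)^{1/2}$ of some $\hat\theta_k$ with $n/2<k\le n$. Hence
$$N_\varepsilon(T^*)\le\max\{2N_{\varepsilon/2}(\hat\theta),\,8I/\varepsilon^2\}.$$
By (B), (2.1) and the bound on $I$, the variables $\ell(\varepsilon^2N_\varepsilon(T^*))$ are uniformly integrable. We may therefore integrate (4.2) with respect to $d\ell(y)$, which proves (c). ∎

## 5. Efficient estimators miss the bound

Even the filter $f=0$, which merely postpones revising the estimate, is an improvement. For this filter $S$ equals
$$M_q=\sup_{k\ge0}\|B(q^{-k})\|.$$
The delay costs an amount of order $\log q$, while the gain from skipping the peaks between grid points is of larger order. The second effect is familiar from the discretisation of Brownian maxima; see Asmussen, Glynn and Pitman (1995). We need it for general norms.

**Lemma.** *Let $B$ be a nonzero Brownian motion in a separable Banach space. For each loss $\ell$ and each $y>0$, all $q>1$ sufficiently close to 1 satisfy*
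$$E\ell(qM_q^2)<E\ell(M^2)\quad\text{and}\quad\Pr\{qM_q^2\ge y\}<\Pr\{M^2\ge y\}.\tag{5.1}$$

**Proof.** The standard facts on Gaussian measures used here are in Bogachev (1998). The distribution functions $\Psi$ of $M$ and $\Psi_q$ of $M_q$ are positive and log-concave on $(0,\infty)$, hence locally Lipschitz there. Also $\Psi<1$, and $\Psi_q\to\Psi$ locally uniformly as $q\downarrow1$. Put $\Delta=\log q$. We claim that
$$\Delta^{-1}\Pr\{M_q<x_q\le M\}\to\infty\quad\text{whenever }q\downarrow1\text{ and }x_q\to x>0.\tag{5.2}$$

Fix $a>0$, and let $D$ be the event $x_q-a\Delta<M_q<x_q$. Choose $x'>x$ with $\Psi(x')>\Psi(x)$. By concavity,
$$\log\Psi_q(x_q)-\log\Psi_q(x_q-a\Delta)\ge a\Delta\,\frac{\log\Psi_q(x')-\log\Psi_q(x_q)}{x'-x_q}.$$
So $\Pr(D)\ge ca\Delta$ for small $\Delta$, with $c>0$ not depending on $a$.

We discard two events of probability $o(\Delta)$. The first is that some increment $\|B(q^{-k})-B(q^{-k-1})\|$, $k\ge0$, exceeds $\Delta^{1/4}$. The twelfth moments of these increments sum to $O(\Delta^5)$, so this event has probability $O(\Delta^2)$.

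For the second, fix a countable symmetric norming set of linear functionals of norm one. On $D$, choose the first pair $(u,s)$, in some enumeration of such functionals $u$ and grid points $s=q^{-k}$, with $u(B(s))>x_q-a\Delta$. Write $v(u,s)$ for the unconditional variance of $u(B(s))$ at a fixed pair. The second event is that the chosen pair has $v<\Delta^{1/8}$. For small $\Delta$ it implies $\Gamma>x/2$, where $\Gamma$ is the supremum of $u(B(s))$ over all pairs with $v<\Delta^{1/8}$.

Expand the path as $B=\sum g_ie_i$, with independent standard normal $g_i$ and with convergence in mean in the supremum norm. For each $n$,
$$E\Gamma\le\Delta^{1/16}\sqrt n+E\Big\|\sum_{i>n}g_ie_i\Big\|_\infty,$$
so $E\Gamma\to0$. The Gaussian concentration inequality $\Pr\{\Gamma>E\Gamma+t\}\le\exp\{-t^2/(2\Delta^{1/8})\}$ now shows that the second event has probability $o(\Delta)$.

All these events are determined by the values of $B$ on the grid. Given those values, $u(B)$ is a Brownian bridge on $[s/q,s]$, with total variance parameter $v(1-1/q)$. On what remains of $D$, its endpoints lie below $x_q$ by at most $a\Delta+\Delta^{1/4}$ and $a\Delta$. By the crossing formula for a bridge, it reaches $x_q$ with probability at least
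$$\exp\Big\{-\frac{2a\Delta(a\Delta+\Delta^{1/4})}{\Delta^{1/8}(1-1/q)}\Big\}\to1.$$
The lower limit in (5.2) is thus at least $ca$. Since $a$ is arbitrary, (5.2) follows.

Now take $x_q=(y/q)^{1/2}$. Then
$$\Pr\{qM_q^2\ge y\}=\Pr\{qM^2\ge y\}-\Pr\{M_q<x_q\le M\}.$$
The first term on the right is $\Pr\{M^2\ge y\}+O(\Delta)$, which proves the second part of (5.1). For the first part, integrate this identity with respect to $d\ell(y)$. By (2.1), $E\ell(qM^2)=E\ell(M^2)+O(\Delta)$. By (5.2) and Fatou's lemma, the subtracted integral divided by $\Delta$ tends to infinity. ∎

**Theorem.** *For every dimension, norm, positive definite $\Sigma$ and loss $\ell$,*
$$\kappa_\ell(\Sigma)<E\ell(M^2).$$
*On the other hand, if (2.2) holds and $\sqrt n(T_n-\hat\theta_n)\to_p0$, then $\liminf_{\varepsilon\to0}R_T(\theta,\varepsilon)\ge E\ell(M^2)$.*

**Proof.** The first statement follows from (5.1). For the second, fix $y>0$ and finitely many $t_i\ge1$. The errors of $T$ at the times $\lceil t_iy/\varepsilon^2\rceil$, divided by $\varepsilon$, converge jointly to $G(t_i)/\sqrt y$. Letting the $t_i$ fill out a dense subset of $[1,\infty)$ gives
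$$\liminf_{\varepsilon\to0}\Pr\{\varepsilon^2N_\varepsilon(T)\ge y\}\ge\Pr\{M^2>y\}.\tag{5.3}$$
Integrate with respect to $d\ell(y)$ and use Fatou's lemma. ∎

Every regular estimator with limit law $N(0,\Sigma(\theta))$ satisfies $\sqrt n(T_n-\hat\theta_n)\to_p0$ (van der Vaart, 1998, Lemma 8.14). So none of them reaches the bound.

The Lemma also covers the Glivenko–Cantelli problem. Let $F_n$ be the empirical distribution function of a sample from a continuous $F$, and measure errors in the supremum norm.

**Corollary.** *Put $\tilde F_n=F_{n_k}$ for $q^k\le n<q^{k+1}$. For all $q>1$ sufficiently close to 1, and every continuous $F$,*
$$\limsup_{\varepsilon\to0}\varepsilon^2EN_\varepsilon((\tilde F_n))<\lim_{\varepsilon\to0}\varepsilon^2EN_\varepsilon((F_n)).$$

**Proof.** Neither $N_\varepsilon$ has a distribution depending on $F$, so take $F$ uniform. HF's Section 4 gives (1.1) and (2.3) with $B$ the Kiefer process, which is a Brownian motion in $C[0,1]$. It also gives $\Pr\{\sqrt m\sup_{n\ge m}\|F_n-F\|\ge x\}\le c/x^4$ for all $m$ and $x$. Since $N_\varepsilon((\tilde F_n))\le qN_\varepsilon((F_n))$, both families $\varepsilon^2N_\varepsilon$ are uniformly integrable. The proof of (4.1) applies with $f=0$. Hence the left side is at most $qEM_q^2$, while the right side is $EM^2$. Use (5.1). ∎

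The gain is the same for every continuous $F$, so it is not a form of superefficiency.

## 6. A lazy estimator

Let $p=1$, with the absolute value as norm. Write $\sigma^2=\Sigma(\theta)$, and let $\hat\sigma_n\ge0$ be strongly consistent for $\sigma$. Fix $b>0$, start at $T_1=\hat\theta_1$, and let
$$T_n=\text{the point of }\big[\hat\theta_n-b\hat\sigma_n/\sqrt n,\ \hat\theta_n+b\hat\sigma_n/\sqrt n\,\big]\text{ nearest to }T_{n-1}.\tag{6.1}$$
The old estimate is kept as long as it is within $b$ standard errors of $\hat\theta_n$. This is the play operator of hysteresis theory (Krasnosel'skii and Pokrovskii, 1989).

Let $W$ be standard Brownian motion and $Z=W(1)$. Let $V$ be independent of $W$, with density proportional to $e^{v^2/2}$ on $[-b,b]$. Put $\psi(b)=E(Z-b)_+$ and
$$S_b=\max\Big\{|Z+V|,\ \max_{0\le s\le1}\big(|W(s)|-b\sqrt s\big)\Big\}.$$

**Theorem.** *Under (2.2), the sequence (6.1) satisfies $\sqrt n(T_n-\theta)\to_d\sigma(Z+V)$ and $\varepsilon^2N_\varepsilon(T)\to_d\sigma^2S_b^2$. Moreover*
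$$ES_b^2\le\frac{b\,e^{b^2/2}}{\int_0^be^{v^2/2}\,dv}\Big\{1+\frac{\psi(b)}{b+\psi(b)}\Big\},\tag{6.2}$$
$$\Pr\{S_b\ge x\}\le(1+e^{-2bx})\Pr\{|Z+V|\ge x\}\quad\text{for }x>0.\tag{6.3}$$
*If (B) holds with $\ell(y)=y$, and $\hat\sigma_n^2=\Sigma(\hat\theta_n)$ whenever $\hat\theta_n\in\Theta$, then $\varepsilon^2EN_\varepsilon(T)\to\sigma^2ES_b^2$.*

**Proof.** We may take $\sigma=1$. First we find the limit of $V_m=\sqrt m(T_m-\hat\theta_m)$. Fix $|v|<b$ and let $z=\hat\theta_m+v/\sqrt m$. If one of the intervals in (6.1) with $n\le m$ lies above $z$, and no later one up to time $m$ lies below $z$, then $T_m\ge z$. The same holds with the directions reversed.

Look backwards in time, with $n=[m/s]$ and $s\ge1$. By (2.3), the intervals, centred at $z$ and multiplied by $\sqrt m$, converge to
$$W(s)-W(1)-v\pm b\sqrt s.$$
The process $s^{-1/2}\{W(s)-W(1)-v\}$ is an Ornstein–Uhlenbeck process in the time $\log s$. It starts at $-v$ and has scale density $e^{x^2/2}$. It leaves $(-b,b)$ in finite time, and then immediately passes strictly beyond the boundary. It leaves through $b$ with probability
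$$\int_v^be^{x^2/2}dx\Big/\int_{-b}^be^{x^2/2}dx=\Pr\{V>v\}.$$
Passing strictly beyond one boundary before touching the other is an open condition on the path. Hence $V_m\to_dV$, jointly with (2.3). The limit depends only on the increments of $W$ after time 1, so it is independent of $W$ on $[0,1]$.

Next, $T_n$ moves upwards only to the lower endpoint of its interval, and downwards only to the upper endpoint. Therefore
$$\sup_{n\ge m}|T_n-\theta|=\max\Big\{|T_m-\theta|,\ \sup_{n\ge m}\big(|\hat\theta_n-\theta|-b\hat\sigma_n/\sqrt n\big)\Big\}.$$
Multiplied by $\sqrt m$ this converges in law to $S_b$, since the terms with $n\ge cm$ contribute $c^{-1/2}O_p(1)$. Taking $m=\lceil y/\varepsilon^2\rceil$ gives the limit law of $\varepsilon^2N_\varepsilon(T)$. Under the conditions of the last statement, $N_\varepsilon(T)\le\max\{N_{\varepsilon/2}(\hat\theta),c/\varepsilon^2\}$ for small $\varepsilon$ and a constant $c$. So the means converge too.

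For (6.2), put $S_+=\max\{Z+V,\ \max_{s\le1}(W(s)-b\sqrt s)\}\ge0$. By symmetry $ES_b^2\le2ES_+^2$. We compute $ES_+^2$ exactly, by an argument akin to the method of images (Lerche, 1986). Given $V=v$,
$$ES_+^2-E(Z+v)_+^2=E\int_0^\infty2x\,I\{Z+v<x,\ W(s)-x\ge b\sqrt s\text{ for some }s\in(0,1]\}\,dx.$$
Substitute $z=Z-x$, and reverse time by setting $Y_z(t)=z+W(1-t)-W(1)$. This is a Brownian motion started at $z$, with $Y_z(1)=-x$. Let $\zeta$ be the first time it meets the curve $b\sqrt{1-t}$. The right side becomes
$$\int_{-\infty}^{-v}2E[Y_z(1)_-;\ \zeta<1]\,dz.$$

Given the path up to $\zeta<1$, the variable $Y_z(1)$ is distributed as $\sqrt{1-\zeta}$ times an $N(b,1)$ variable. The means of its negative and positive parts are then in the fixed ratio $\gamma=\psi(b)/\{b+\psi(b)\}$. Also $Y_z(1)>0$ forces $\zeta<1$, since $z<b$. Thus
$$E[Y_z(1)_-;\ \zeta<1]=\gamma E(z+Z)_+,$$
and the integral equals $\gamma E(Z-v)_+^2$. Averaging over the symmetric variable $V$ gives
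$$2ES_+^2=(1+\gamma)(1+EV^2).$$
Since $(1+v^2)e^{v^2/2}$ is the derivative of $ve^{v^2/2}$, the factor $1+EV^2$ is the first factor in (6.2).

For (6.3), use $\sqrt s\ge s$. Given $Z=z<x+b$, the path $W$ crosses the line $x+bs$ with probability $e^{-2x(x+b-z)}$. Integrating over $z<x-V$ gives $e^{-2bx}\Pr\{Z+V\ge x\}$. So $\Pr\{S_+\ge x\}\le(1+e^{-2bx})\Pr\{Z+V\ge x\}$, and (6.3) follows by symmetry. ∎

**Remarks.** (i) At $b=2/3$ the two factors in (6.2) are $1.15711$ and $1.18479$, so
$$\lim_{\varepsilon\to0}\varepsilon^2EN_\varepsilon(T)<1.371\,\sigma^2,\qquad\text{while}\quad\lim_{\varepsilon\to0}\varepsilon^2EN_\varepsilon(\hat\theta)=1.8319\ldots\,\sigma^2.$$
The lazy estimator has a limiting variance 16% above the information bound, and yet its last miss comes on average at least 25% earlier. The agreement found by HF between ratios of $EN_\varepsilon$ and ratios of variances therefore does not extend beyond asymptotically linear estimators.

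(ii) At $b=0.4$ and $x=2.10$ the right side of (6.3) is $0.0484$. For small $\varepsilon$, all estimates from time $2.10^2\sigma^2/\varepsilon^2$ onwards are thus within $\varepsilon$ of $\theta$ with probability above $0.95$.

(iii) Since $V$ is independent of the limiting score, Le Cam's third lemma shows that $T_n$ is regular in Hájek's sense under (A). Requiring regularity does not restore the optimality of maximum likelihood.

## 7. The number of ε-misses

Let $Q_\varepsilon(T)$ be the number of $n$ with $\|T_n-\theta\|\ge\varepsilon$. Under (2.2), HF's Section 7B gives
$$\varepsilon^2Q_\varepsilon(\hat\theta)\to_dQ=\int_0^\infty I\{\|G(t)\|\ge1\}\,dt=\int_0^\infty I\{\|B(s)\|\ge1\}\,s^{-2}\,ds.$$
This law is not stochastically smallest either.

**Theorem.** *Assume (2.2), and let $T$ be (2.5) with $q=2$ and $f=0$. For all sufficiently small $y>0$,*
$$\liminf_{\varepsilon\to0}\Pr\{\varepsilon^2Q_\varepsilon(T)\le y\}>\Pr\{Q\le y\}.$$

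**Proof.** Below, the $c_i$ are positive constants. Since $Q_\varepsilon\le N_\varepsilon$, (4.1) shows that the left side is at least $\Pr\{M_2<x\}$, where $x=(y/2)^{1/2}$. Now $M_2\le\sum_{k\ge1}2^{-k/2}\|\xi_k\|$. Let $K=\lceil4\log_2(1/x)\rceil$.

With probability at least $(c_1x^p)^K$ we have $\|\xi_k\|\le x/5$ for all $k\le K$, and then these terms sum to less than $x/2$. The remaining terms are independent of them, and their sum has mean $O(x^2)$. So the left side is at least $\exp\{-c_2\log^2(1/y)\}$ for small $y$.

On the other hand, put $s_0=1/(2y)$, and let $\Lambda$ be the time $B$ spends in the open unit ball up to $s_0$. If $Q\le y$, then $\Lambda\ge s_0/2$. From any starting point, $E\Lambda\le c_3\sqrt{s_0}$. By the Markov property $E\Lambda^k\le k!\,(c_3\sqrt{s_0})^k$, which is Khasminskii's lemma. Hence $E\exp\{\Lambda/(2c_3\sqrt{s_0})\}\le2$, and
$$\Pr\{Q\le y\}\le2\exp(-c_4y^{-1/2}).$$
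For small $y$ this is below the first bound. ∎

## 8. Complementary remarks and results

*8A. The fixed-sample bound cannot be reached.* For $\ell(y)=y$,
$$E\|B(1)\|^2<\kappa_\ell(\Sigma)<EM^2.$$
Only the first inequality remains to be shown. For a filter, $V_0=f(\xi_0,\ldots,\xi_{-w})$ is independent of the symmetric variable $Z_0$. By convexity,
$$ES(q,f)^2\ge E\|Z_0+V_0\|^2\ge E\max(\|Z_0\|^2,\|V_0\|^2).$$
If $qES(q,f)^2\to E\|B(1)\|^2$ along a sequence of filters, it follows that $q\to1$ and $V_0\to_p0$. Use stationarity and the terms of (2.4) with indices $0$ and $k$, where $q^k\to2$. The lower limit of $ES^2$ is then at least $E\max(\|B(1)\|^2,\|B(\tfrac12)\|^2)$, a contradiction.

*8B. Fixed-width confidence sets.* For $0<\alpha<1$, let $y_\alpha$ be the infimum of those $y$ for which some filter has $\Pr\{qS(q,f)^2\ge y\}<\alpha$. This is the sharp constant in the problem of being within $\varepsilon$ from time $y/\varepsilon^2$ onwards, with probability $1-\alpha$. For $y>y_\alpha$, (4.1) provides a sequence that achieves this at $\theta$. For $y<y_\alpha$, apply part (a) of the main theorem to a loss rising linearly from 0 at $y$ to 1 at some $y'<y_\alpha$. This gives, for every $T$,
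$$\sup_h\limsup_{\varepsilon\to0}\Pr\nolimits_{\theta+\varepsilon h}\{\varepsilon^2N_\varepsilon(T)\ge y\}\ge\alpha.$$
By (5.1), $y_\alpha$ is strictly below the upper $\alpha$ point of $M^2$, at every level $\alpha$.

*8C. Nuisance parameters and nonparametric models.* The proof of (a) uses only that the target moves by $h/\sqrt m+o(m^{-1/2})$ when the parameter moves by $h/\sqrt m$. It therefore applies to a $p$-dimensional differentiable functional along a least favourable submodel, with $\Sigma$ the efficient covariance matrix. In the other direction, (4.1) and the limit laws of Section 6 hold for any estimator with a linear expansion as in (2.2) and nonsingular limiting covariance.

*8D. What survives of stochastic optimality.* Let $p=1$ and $\sigma=1$, and assume (A) and (2.2). Suppose that $T$ is regular and that $\varepsilon^2N_\varepsilon(T)$ has a limit stochastically no larger than $M^2$. By the convolution theorem, $\sqrt n(T_n-\theta)\to_dZ+V$ for some $V$ independent of $Z$, and
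$$\Pr\{|Z+V|>x\}\le\Pr\{M\ge x\}\le4\Pr\{Z\ge x\}.$$
Letting $x\to\infty$ forces $V=0$. Then $T$ is efficient, and (5.3) shows that its limit is $M^2$. So no regular sequence improves on maximum likelihood at all quantiles simultaneously, although by 8B each single quantile can be improved upon.

*8E. What is left open.* We have no closed form for (2.4), and we have not shown that (c) holds with $\eta=0$. For a scalar parameter and $\ell(y)=y$, scaling gives $\kappa_\ell(\sigma^2)=\kappa_1\sigma^2$ for a universal constant $\kappa_1$. Applying (b) to the lazy estimator in the normal location model, and using 8A, we have $1<\kappa_1<1.371$.
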